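\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Smooth Kobayashi metrics and a converse to Lempert's theorem]{The weakly K\"ahler--Finsler property of smooth Kobayashi metrics on starlike domains and a converse to Lempert's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kobayashi metric of a smooth bounded strongly pseudoconvex domain that is starlike but possibly non-convex. Wherever this metric is $C^2$ and strongly pseudoconvex, we show that it is $C^\infty$, weakly K\"ahler--Finsler, and of holomorphic curvature $-4$. If it is $C^2$ and strongly pseudoconvex everywhere, then all extremal discs are complex geodesics, the Lempert function is the Kobayashi distance, and all pluricomplex Green functions are smooth off their poles. The same conclusions hold on any smooth bounded strongly pseudoconvex domain whose Kobayashi metric is smooth and strongly convex and whose Kobayashi distance is $C^1$ off the diagonal. In particular, a bounded balanced pseudoconvex domain with a smooth strongly pseudoconvex Kobayashi metric is convex. For starlike domains with real-analytic strongly pseudoconvex boundary, we prove that the Kobayashi metric is always subanalytic.
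\end{abstract}

\maketitle

\section{Introduction and main results}

Two K\"ahler conditions for a strongly pseudoconvex complex Finsler metric $F=\sqrt G$ will concern us (\cite{AP}):
\begin{itemize}
\item K\"ahler--Finsler: $(\Gamma^i_{j;k}-\Gamma^i_{k;j})v^j=0$;
\item weakly K\"ahler--Finsler: $G_i(\Gamma^i_{j;k}-\Gamma^i_{k;j})v^j=0$.
\end{itemize}
For the Kobayashi metric $F_K$ of a strongly pseudoconvex domain, the first condition is now understood. X.~Ge \cite{Ge} showed that on a balanced domain it holds near the origin only for ellipsoids. Ge--Zhou \cite{GZ} and Li--Li--Qiu \cite{LLQ}, building on Gaussier--Zimmer \cite{GaZ}, showed that it holds near the whole boundary only for quotients of the ball. Moreover, every K\"ahler--Finsler metric is complex Berwald \cite{GZ,LQ}.

The second condition is far less restrictive. On a smooth bounded strongly convex domain, Lempert \cite{Lem81,Lem82} proved that extremal discs are unique, that they are complex geodesics, and that the Kobayashi metric and distance are smooth. It follows that $F_K$ is a strongly convex weakly K\"ahler--Finsler metric of holomorphic curvature $-4$ \cite{AP,AP2}. Without convexity, B.~Wong \cite{Won} and Suzuki \cite{Suz} obtained only the lower bound $-4$ for the curvature. This suggests a converse problem.

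\begin{question}\label{ques}
Suppose that $F_K$ is a smooth strongly pseudoconvex Finsler metric. Must it be weakly K\"ahler--Finsler of holomorphic curvature $-4$, and must its extremal discs be complex geodesics?
\end{question}

Unless stated otherwise, $D=\{\rho<0\}\subset\C^n$, $n\ge2$, is a bounded strongly pseudoconvex domain with $C^\infty$ boundary, and $\widetilde D=D\times(\C^n\setminus\{0\})$. We call $D$ \emph{starlike} if some holomorphic vector field $E$, defined near $\overline D$, satisfies $\re(E\rho)>0$ on $\partial D$. This covers all domains that are strictly starlike in the usual sense, in particular the balanced domains treated in \cite{Ge}. For starlike domains, the first half of Question~\ref{ques} has a positive answer, even locally.

\begin{theorem}\label{thm:local}
Let $D$ be starlike, and suppose that $F_K$ is $C^2$ and strongly pseudoconvex on an open set $U\subset\widetilde D$. Then on $U$ it is $C^\infty$, weakly K\"ahler--Finsler, and of holomorphic curvature $-4$. Every unit vector in $U$ has exactly one extremal disc. This disc is smooth up to the boundary, stationary, and an isometry near the origin.
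\end{theorem}

For real-analytic boundaries we obtain a regularity theorem with no hypothesis on the metric.

\begin{theorem}\label{thm:analytic}
Let $D$ be starlike with real-analytic boundary. Then $F_K$ is subanalytic on $\widetilde D$. Outside a closed nowhere dense subanalytic subset of $\widetilde D$, it is real-analytic, and every extremal disc is stationary and an isometry near the origin.
\end{theorem}

Our main global result is a converse to Lempert's regularity theorem. We write $d_K$ for the Kobayashi distance and $\ell_D$ for the Lempert function.

\begin{theorem}\label{thm:global}
Assume one of the following:
\begin{enumerate}
\item[(a)] $D$ is starlike, and $F_K$ is $C^2$ and strongly pseudoconvex on $\widetilde D$;
\item[(b)] $F_K$ is $C^\infty$ and strongly convex on $\widetilde D$, and $d_K$ is $C^1$ off the diagonal.
\end{enumerate}
Then:
\begin{enumerate}
\item $F_K$ is a smooth weakly K\"ahler--Finsler metric of holomorphic curvature $-4$, and its indicatrices $I_z=\{v:F_K(z;v)<1\}$ are convex.
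\item Every unit vector has exactly one extremal disc. This disc is stationary and is a complex geodesic, and $\ell_D=d_K$.
\item For each $z\in D$, the extremal discs centered at $z$ define a $C^1$ diffeomorphism $I_z\to D$, smooth off the origin. The pluricomplex Green function with pole $z$ is $\log\tanh d_K(z,\cdot)$. Off $z$ it is smooth, with complex Hessian of rank $n-1$.
\end{enumerate}
\end{theorem}

For balanced domains, this gives convexity from smoothness alone, with no K\"ahler condition.

\begin{corollary}\label{cor:balanced}
A bounded balanced pseudoconvex domain, with no assumption on its boundary, is convex if its Kobayashi metric is a smooth strongly pseudoconvex Finsler metric.
\end{corollary}

For example, the domain $\{|z_1|^4+|z_2|^4+A|z_1z_2|^2<1\}$ with $A>6$ is strongly pseudoconvex and not convex. Its Kobayashi metric is real-analytic on a dense open set, but it is not a $C^2$ strongly pseudoconvex Finsler metric.

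We also extend Ge's rigidity theorem from the center of a balanced domain to any point of a starlike one.

\begin{theorem}\label{thm:ball}
Let $D$ be starlike. Suppose that, over some nonempty open subset of $D$, the metric $F_K$ is smooth, strongly pseudoconvex, and either K\"ahler--Finsler or complex Berwald. Then $D$ is biholomorphic to $\mathbb B^n$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:global} needs some hypothesis beyond smoothness of $F_K$. Burns and Shnider \cite{BS} found strongly pseudoconvex ball quotients that are not simply connected, and conclusion (3) fails for them. We do not know whether the first half of Question~\ref{ques} has a positive answer on every strongly pseudoconvex domain. We make no claim about the Carath\'eodory metric.
\end{remark}

The closest earlier work is due to M.-Y.~Pang. In \cite{Pa93} he studied the variations of extremal discs that are assumed regular up to the boundary, and proved smoothness of $F_K$ near the center of a strongly pseudoconvex balanced domain; see also Patrizio--Spiro \cite{PS}. In \cite{Pa94} he showed, for a complete $C^2$ Finsler Kobayashi metric, that $\ell_D=d_K$ holds globally if it holds locally. Faran \cite{Far} and Abate--Patrizio \cite{AP2} produce complex geodesics from torsion and curvature conditions. Here such conditions are conclusions.

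We use Lempert's stationary discs, a multiplier rule in the spirit of Poletsky \cite{Pol}, and Pang's second variation. Two further ingredients drive the proofs. First, strong pseudoconvexity of the \emph{metric} forces the second variation to be positive definite (Lemma~\ref{lem:stable}). Second, a variation with a pole near the boundary circle shows that extremal discs of starlike domains are smooth up to the boundary wherever $F_K$ is differentiable (Proposition~\ref{prop:stationary}).

Section~\ref{sec:finsler} fixes notation. Section~\ref{sec:stationary} treats stationary discs, and Section~\ref{sec:starlike} proves Theorems~\ref{thm:local} and~\ref{thm:analytic}. The remaining results are proved in Section~\ref{sec:global}.

\section{Complex Finsler geometry and the Kobayashi metric}\label{sec:finsler}

Let $\D$ be the unit disc and $\T=\partial\D$. The Poincar\'e distance satisfies $d_\D(0,r)=\operatorname{artanh}r$. Integrals are over $\T$ with normalized arc length unless indicated otherwise. We use the summation convention, and $a\cdot b=a_ib^i$.

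For a holomorphic disc $f:\D\to D$, put $jf=(f(0),f'(0))$. Then $F_K(jf)\le1$, and $f$ is \emph{extremal} if equality holds. Since $D$ is taut, every unit vector is the jet of an extremal disc. The distance $d_K$ is the length distance of $F_K$, and $d_K\le\ell_D$ (see \cite{JP}).

By Forn\ae ss' theorem \cite{For}, we may take $\rho=\varrho\circ\Theta$. Here $\Theta$ is a holomorphic embedding of a neighborhood of $\overline D$ into some $\C^N$, and $\varrho$ is a smooth defining function, with positive definite real Hessian, of a bounded convex domain. So $\rho$ is strictly plurisubharmonic, and on $D$ the function $|\rho|$ is comparable to an infimum of positive pluriharmonic functions. Harnack's inequality gives, for every disc $f$ in $D$,
\begin{equation}\label{harnack}
|\rho(f(\zeta))|\ge c\,e^{-2d_\D(\zeta,\zeta')}|\rho(f(\zeta'))|.
\end{equation}
Thus, when $f(0)$ lies in a fixed compact set, $f(r\,\cdot)$ stays in $D$ after adding any affine map of size at most $c'(1-r)$. Hence $F_K$ is locally Lipschitz. We also use the standard estimates (\cite{Gra,JP})
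\begin{equation}\label{graham}
F_K(z;v)\ge c\,|v|\,|\rho(z)|^{-1/2},\qquad d_K(z_0,z)\le C-\tfrac12\log|\rho(z)|,
\end{equation}
where $z_0$ ranges over a compact set.

Let $F$ be a complex Finsler metric of class $C^2$ on an open subset of $\widetilde D$, and put $G=F^2$ and $V=\log F$. Indices denote derivatives in $v$, and indices after a semicolon denote derivatives in $z$. The metric is \emph{strongly pseudoconvex} if $(G_{i\bar j})>0$. Equivalently, $(V_{i\bar j})\ge0$ with kernel $\C v$. It is \emph{strongly convex} if the real Hessian of $G$ in $v$ is positive definite. Put
\[
\Gamma^i_{;k}=G^{\bar si}G_{\bar s;k},\qquad \Gamma^i_{j;k}=\partial\Gamma^i_{;k}/\partial v^j,\qquad \mathbb G^i=\Gamma^i_{;k}v^k .
\]
The metric is \emph{complex Berwald} if $\Gamma^i_{j;k}$ does not depend on $v$. Differentiating $G_{;k}=G_i\Gamma^i_{;k}$ in $v$ shows that the weakly K\"ahler--Finsler condition is
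\begin{equation}\label{wk}
G_{i;k}v^k-G_{ik}\mathbb G^k=G_{;i}.
\end{equation}
The holomorphic curvature is $K=-2G^{-2}(G_{;j\bar k}-G^{\bar ba}G_{\bar b;j}G_{a;\bar k})v^j\bar v^k$. For a holomorphic curve $f$, put $\beta=f''+\mathbb G(f,f')$. The chain rule gives
\begin{equation}\label{curv}
\partial_\zeta V(f,f')=V_i\beta^i,\qquad \partial_\zeta\partial_{\bar\zeta}V(f,f')=-\tfrac14KG+V_{i\bar j}\beta^i\bar\beta^j .
\end{equation}

The next lemma is a version of Heins' equality case \cite{Hei} of the Ahlfors lemma.

\begin{lemma}\label{lem:heins}
Let $f$ be extremal, and let $F_K$ be $C^2$ and strongly pseudoconvex near $jf$.
\begin{enumerate}
\item[(i)] If $K=-4$ near $jf$, then near $0$ the disc $f$ is an isometry and satisfies
\begin{equation}\label{ode}
f''+\mathbb G(f,f')=\frac{2\bar\zeta}{1-|\zeta|^2}f'.
\end{equation}
\item[(ii)] If $F_K$ is $C^\infty$ near $jf$ and $K+4$ vanishes to infinite order at $jf$, then $f$ is the only disc in $D$ with jet $jf$.
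\end{enumerate}
\end{lemma}

\begin{proof}
The function $u=V(f,f')+\log(1-|\zeta|^2)$ satisfies $u\le0$, $u(0)=0$ and
\[
u_{\zeta\bar\zeta}=\frac{e^{2u}-1}{(1-|\zeta|^2)^2}-\tfrac14(K+4)G+V_{i\bar j}\beta^i\bar\beta^j .
\]
In case (i), the strong maximum principle gives $u=0$ near $0$. Then $\beta\in\C f'$, and the first identity in \eqref{curv}, with $V_iv^i=\frac12$, gives \eqref{ode}.

In case (ii), a lowest nonzero Taylor term of $u$ at $0$ would be a nonpositive subharmonic polynomial vanishing at $0$, which is impossible. So $u$ is flat at $0$, and the same reasoning shows that \eqref{ode} holds to infinite order. This determines the Taylor series of $f$ from $jf$.
\end{proof}

\section{Stationary discs}\label{sec:stationary}

A disc $f:\D\to D$ is \emph{stationary} if it is smooth on $\overline\D$, maps $\T$ to $\partial D$, and admits a smooth function $p>0$ on $\T$ such that
\[
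\tilde f=\zeta p\,\partial\rho(f)
\]
extends holomorphically to $\D$. On $\T$ we have $\tilde f\cdot f'=\frac p2\,\partial_r(\rho\circ f)$, which is positive by \eqref{harnack}. So $\tilde f\cdot f'$ is constant, and we normalize $p$ by $\tilde f\cdot f'=1$. For $m\in\operatorname{Aut}\D$, the disc $f\circ m$ is stationary, with weight $(p\circ m)/|m'|$ and dual map $(\tilde f\circ m)/m'$.

Let $\xi$ be the derivative at $f$ of a family of discs attached to $\partial D$. Then $\re(\tilde f\cdot\xi/\zeta)=0$ on $\T$, so
\begin{equation}\label{first}
\re\bigl(\tilde f'(0)\cdot\xi(0)+\tilde f(0)\cdot\xi'(0)\bigr)=0 .
\end{equation}

\subsection{Regularity and compactness}
The first lemma is Lempert's reflection argument.

\begin{lemma}\label{lem:reflect}
Let $f$ be a disc in $D$ with boundary values in $\partial D$ almost everywhere. Let $p\in L^1(\T)$ be positive almost everywhere, with $\tilde f=\zeta p\,\partial\rho(f)\in H^1$. If $f$ is locally H\"older continuous up to an open arc $I$, then $f$, $p$ and $\tilde f$ are smooth up to $I$. If $I=\T$, then $f$ is stationary.
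\end{lemma}

\begin{proof}
Near $b\in I$ we may assume $\rho_1(f)\ne0$. Choose a holomorphic function $\psi$, H\"older on $\overline\D$, with $\operatorname{Im}\psi=\arg(\zeta\rho_1(f))$ on $\T$ near $b$. Then $e^{-\psi}\tilde f_1\in H^1$ is real there, so it extends holomorphically across $b$. The quotients $\tilde f_i/\tilde f_1$ are therefore of Smirnov class near $b$. Their boundary values $\rho_i(f)/\rho_1(f)$ are H\"older, so the quotients are H\"older up to $\T$ near $b$.

The map $(f,[\tilde f])$ is attached to the projectivized conormal bundle of $\partial D$, which is smooth and totally real \cite{Web}. A holomorphic map that is continuous up to an arc and sends it into a smooth totally real manifold is smooth up to that arc \cite{Chi}. So $f$ is smooth up to $I$. Hence so are $\psi$, $\tilde f_1$, $p$ and $\tilde f$. If $I=\T$, then $p\,\partial_r(\rho\circ f)$ is a nonzero constant, so $p>0$ everywhere.
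\end{proof}

Let $A^\alpha$ denote the holomorphic maps of class $C^\alpha(\overline\D)$.

\begin{lemma}\label{lem:compact}
Let $L\subset D$ be compact, $q>1$, $M>0$ and $0<\alpha<\alpha_0:=\frac12(1-\frac1q)$. The stationary pairs $(f,p)$ with $f(0)\in L$ and $\|1/p\|_{L^q}\le M$ form a compact subset of $A^\alpha\times C^\alpha(\T)$.
\end{lemma}

\begin{proof}
The function $2/p=\partial_r(\rho\circ f)$ is the balayage of $\Delta(\rho\circ f)\ge c|f'|^2$. Let $t=1-|\zeta|$, and integrate over an arc of length $t$ centered at $\zeta/|\zeta|$. By H\"older's inequality, the area integral of $|f'|^2$ over the disc of radius $t/2$ about $\zeta$ is at most $Ct^{2\alpha_0}$. Hence $|f'(\zeta)|\le Ct^{\alpha_0-1}$, and $f$ is bounded in $A^{\alpha_0}$.

By \eqref{harnack}, $p\le C$. In the preceding proof, the functions $e^{-\psi}\tilde f_1$ are therefore uniformly bounded and reflect across arcs of a fixed length. So $p$ is bounded in $C^{\alpha_0}$. Any limit pair satisfies $1/p\in L^q$ and $\tilde f\cdot f'=1$, and is stationary by Lemma~\ref{lem:reflect}.
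\end{proof}

From now on, $\alpha>0$ is fixed and small enough for our applications of Lemma~\ref{lem:compact}.

\subsection{The second variation}
For a stationary disc $f$, put
\[
\N=\{\xi\in H^2(\D,\C^n):\tilde f\cdot\xi=0\},\qquad Q(\xi)=\int p\,\mathfrak q(\xi),
\]
where $\mathfrak q(\xi)=\rho_{i\bar j}(f)\xi^i\bar\xi^j+\re\rho_{ij}(f)\xi^i\xi^j$. We call $f$ \emph{stable} if $Q>0$ on $\zeta^2\N\setminus\{0\}$. In non-convex domains, extremal discs with a given jet need not be isolated \cite{Pa93,BG}. The next lemma excludes this degeneracy when $F_K$ is a strongly pseudoconvex Finsler metric.

\begin{lemma}\label{lem:stable}
Let $f$ be stationary and extremal. If $F_K$ is $C^2$ and strongly pseudoconvex near $jf$, then $f$ is stable.
\end{lemma}

\begin{proof}
Let $\xi\in\N$ be smooth and $\varepsilon>0$. Choose $h$ holomorphic, with $h(0)\in\R$ and $\re h=-\frac12p\,\mathfrak q(\xi)-\varepsilon$ on $\T$. For $g_t=f+t\xi+t^2\zeta hf'$ we have $\rho(g_t)=-2\varepsilon t^2/p+O(t^3)$ on $\T$. So $g_t$ is a disc in $D$ for small real $t$, and
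\[
0\ge V(jg_t)=t\,dV(j\xi)+t^2\bigl(h(0)+\tfrac12\nabla^2V(j\xi,j\xi)\bigr)+o(t^2).
\]
Here $V=\log F_K$, and $\nabla^2V$ is its real Hessian at $jf$. Letting $\varepsilon\to0$ gives
\begin{equation}\label{second}
\nabla^2V(j\xi,j\xi)\le Q(\xi).
\end{equation}
The projection $\xi\mapsto\xi-(\tilde f\cdot\xi)f'$ shows that smooth elements are dense in $\N$. So \eqref{second} holds on all of $\N$.

Now let $\xi=\zeta^me+O(\zeta^{m+1})\in\N$, with $m\ge2$ and $e\ne0$. Put
\[
\xi_1=(\zeta^{1-m}+\zeta^{m-1})\xi,\qquad \xi_2=i(\zeta^{1-m}-\zeta^{m-1})\xi .
\]
These lie in $\N$ and have jets $(0,e)$ and $(0,ie)$. The two multipliers are real on $\T$, and their squares add up to $4$. Hence
\[
4Q(\xi)=Q(\xi_1)+Q(\xi_2)\ge4V_{i\bar j}e^i\bar e^j .
\]
The right side is positive, because $\tilde f(0)\cdot e=0$ implies $e\notin\C f'(0)$.
\end{proof}

\subsection{The local model of a stable disc}

\begin{proposition}\label{prop:family}
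Let $f$ be stationary.
\begin{enumerate}
\item[(i)] Near $(f,p)$, the stationary pairs form the zero set of a smooth Fredholm map on $A^\alpha\times C^\alpha(\T,\R)$.
\item[(ii)] If $f$ is stable, the nearby stationary discs $g$ form a smooth family parametrized by $(g(0),g'(0)/|g'(0)|)$. Their jets form the unit level of a smooth complex Finsler metric $\hat F\ge F_K$ defined near $jf$.
\item[(iii)] If moreover $\hat F$ is strongly pseudoconvex at $jf$, then near $jf$ it is weakly K\"ahler--Finsler of holomorphic curvature $-4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $[\,\cdot\,]$ for classes in $C^\alpha(\T)/A^\alpha$, and put
\[
\Phi(g,s)=\Bigl(\rho\circ g|_\T,\ [\zeta s\,\partial\rho(g)],\ \re\int\zeta s\,\partial\rho(g)\cdot g'(0)-1\Bigr).
\]
By Lemma~\ref{lem:reflect}, the zeros of $\Phi$ near $(f,p)$ are the stationary pairs. The second component of $d\Phi(\xi,\sigma)$ is $[\tilde\xi]$, where
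\begin{equation}\label{tildexi}
\tilde\xi_i=\zeta\bigl(\sigma\rho_i+p\rho_{ij}\xi^j+p\rho_{i\bar j}\bar\xi^j\bigr).
\end{equation}
By factorization of positive matrix functions \cite[Th\'eor\`eme B]{Lem81}, the bundle $\ker\tilde f$ has a holomorphic frame $e_2,\dots,e_n$, smooth on $\overline\D$, with $p\rho_{i\bar j}e_a^i\bar e_b^j=\delta_{ab}$ on $\T$.

Restrict $d\Phi$ to the finite-codimensional subspace where $\xi(0)=0$ and $\xi'(0)\in\R f'(0)$. There $\xi=\zeta hf'+x^ae_a$, with $h(0)\in\R$ and $x\in\zeta^2A^\alpha$. Pair $[\tilde\xi]$ with the $e_a$ and with $f'$. Then $d\Phi$ becomes triangular in $(h,x,\sigma)$, with diagonal blocks
\[
h\mapsto\frac{2\re h}p,\qquad x\mapsto[\zeta\bar x]+[\zeta Sx],\qquad \sigma\mapsto\Bigl(\Bigl[\frac\sigma p\Bigr],\ \re\int\frac\sigma p\,\tilde f\cdot f'(0)\Bigr),
\]
where $S_{ab}=p\rho_{ij}e^i_ae^j_b$. The first and third blocks are isomorphisms, and so is $x\mapsto[\zeta\bar x]$. The Hankel operator $x\mapsto[\zeta Sx]$ is compact, because $S$ is smooth. So the restriction is Fredholm of index zero, which proves (i).

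If $\zeta(\bar x+Sx)$ is holomorphic, pairing it with $x/\zeta$ and integrating gives $Q(x^ae_a)=0$. For stable $f$ this forces $x=0$, and the implicit function theorem gives the family in (ii). Its jets form a smooth radial graph, locally invariant under rotations of $v$. This defines $\hat F$, and $\hat F\ge F_K$ because the discs lie in $D$.

For (iii), let $G$ and $V$ refer to $\hat F$. By \eqref{first} and $\tilde g(0)\cdot g'(0)=1$,
\begin{equation}\label{gradient}
2V_i(jg)=\tilde g_i(0),\qquad 2V_{;i}(jg)=\tilde g_i'(0).
\end{equation}
The family contains $g\circ m$ for $m\in\operatorname{Aut}\D$ near the identity. Hence, for small $\zeta$,
\[
G(g,g')=(1-|\zeta|^2)^{-2},\qquad G_i(g,g')=(1-|\zeta|^2)^{-2}\,\tilde g_i(\zeta).
\]
So at $\zeta=0$,
\begin{equation}\label{EL}
\partial_{\bar\zeta}\,G_i(g,g')=0,\qquad \partial_\zeta\,G_i(g,g')=G_{;i}.
\end{equation}
The first equation says $g''(0)=-\mathbb G(jg)$. The second then becomes \eqref{wk}, and \eqref{curv} gives $K=-4$.
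\end{proof}

The family also contains all nearby extremal discs, even if nothing is known about their boundary behavior.

\begin{proposition}\label{prop:weak}
Let $f$ be stable, and let $g_k$ be extremal discs converging to $f$ locally uniformly in $\D$. Then $g_k$ belongs to the family of Proposition~\ref{prop:family} for large $k$.
\end{proposition}

\begin{proof}
Let $(f_k,p_k)$ be the member of the family with $g_k(0)=f_k(0)$ and $g_k'(0)=\lambda_kf_k'(0)$, where $\lambda_k>0$. Extremality gives $\lambda_k\ge1$. Suppose that $\xi_k=g_k-f_k\ne0$ along a subsequence, and put $\varepsilon_k=\|\xi_k\|_{H^2}$.

For small $c>0$, the function $\rho-c|z|^2$ is plurisubharmonic. Its mean over $g_k(r\T)$ is thus at most $-c\|g_k\|^2_{H^2}$. Letting $k\to\infty$ and then $r\to1$ gives $\limsup\|g_k\|_{H^2}\le\|f\|_{H^2}$. So $\varepsilon_k\to0$. Passing to a subsequence, $\xi_k\to0$ almost everywhere on $\T$, and $\xi_k/\varepsilon_k\rightharpoonup\eta$ in $H^2$.

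Write $\rho(g_k)=2\re\partial\rho(f_k)\cdot\xi_k+R_k$ on $\T$, so that $|R_k|\le C|\xi_k|^2$. Integrating $\rho(g_k)\le0$ against $p_k$ gives
\begin{equation}\label{energy}
2(\lambda_k-1)+\int p_kR_k\le0 .
\end{equation}
So $\lambda_k-1=O(\varepsilon_k^2)$, and $j\eta=0$. Dividing $\rho(g_k)\le0$ by $\varepsilon_k$ gives $\re(\tilde f\cdot\eta/\zeta)\le0$ in the limit. The function $\tilde f\cdot\eta/\zeta$ vanishes at $0$, so it vanishes identically. Thus $\eta\in\zeta^2\N$.

Since $\rho=\varrho\circ\Theta$, we have
\[
\varepsilon_k^{-2}R_k=2\re\partial\varrho(\Theta f_k)\cdot H_k+B_k\bigl(\varepsilon_k^{-1}(\Theta g_k-\Theta f_k)\bigr).
\]
Here $H_k=\varepsilon_k^{-2}(\Theta g_k-\Theta f_k-\Theta'(f_k)\xi_k)$, and the $B_k$ are bounded, uniformly positive quadratic forms tending almost everywhere to $\frac12\nabla^2\varrho(\Theta f)$. The maps $H_k$ are bounded in $H^1$ and tend to $\frac12\Theta''(f)(\eta,\eta)$ in $\D$. They therefore converge against continuous functions on $\T$.

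If $\eta=0$, the integral of the first term against $p_k$ tends to $0$, while that of the second stays above a positive constant. If $\eta\ne0$, weak lower semicontinuity gives $\liminf\varepsilon_k^{-2}\int p_kR_k\ge Q(\eta)>0$. Both cases contradict \eqref{energy}.
\end{proof}

\section{The Kobayashi metric of a starlike domain}\label{sec:starlike}

In this section $D$ is starlike, and $\nu=\partial\rho\cdot E$. Fix $\gamma\in(0,1)$ such that $|\nu|\ge c$ and $|\arg\nu|\le\gamma\pi/2$ near $\partial D$.

\subsection{Boundary regularity of extremal discs}

Let $f$ be a disc with boundary values in $\partial D$ almost everywhere. Suppose that $\tilde f=\zeta p\,\partial\rho(f)\in H^1$, with $p>0$ almost everywhere. Let $\omega$ be a zero-free holomorphic function on $\D$ whose argument is the Poisson integral of $\arg\nu(f)$. Then $\omega^{\pm1/\gamma}$ have positive real part. So $\omega$ is outer, and for $q<1/\gamma$,
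\begin{equation}\label{omega}
\bigl\|(\omega/\omega(0))^{\pm1}\bigr\|_{H^q}\le C_q,\qquad |\omega(\zeta)/\omega(0)|^{\pm1}\le C(1-|\zeta|)^{-\gamma}.
\end{equation}

We argue as in \cite{NN}. The function $\tilde f\cdot E(f)/\omega$ lies in $H^{1/2}$, and its boundary values are positive multiples of $\zeta$. Write it as $JO^2$, with $J$ inner and $O\in H^1$ outer. Then $JO=\zeta\bar O$ on $\T$, so $O$ is a polynomial of degree at most one. After multiplying $\omega$ by a positive constant, we obtain $a\in\overline\D$ with
\begin{equation}\label{factor}
\tilde f\cdot E(f)=(\zeta-a)(1-\bar a\zeta)\,\omega .
\end{equation}
Thus $|\tilde f|\le C|1-\bar a\zeta|^2|\omega|$ on $\T$. The right side is the modulus of an outer function, so the inequality holds in $\D$. With Cauchy's estimate for $f'$, this gives
\begin{equation}\label{noether}
|\tilde f\cdot f'|(\zeta)\le C\,|\omega(0)|\,|1-\bar a\zeta|^2(1-|\zeta|)^{-1-\gamma},
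\end{equation}
where $C$ does not depend on $f$.

\begin{proposition}\label{prop:stationary}
If $f$ is extremal and $F_K$ is differentiable at $jf$, then $f$ is stationary.
\end{proposition}

\begin{proof}
Let $dV$ be the differential of $V=\log F_K$ at $jf$.

\textbf{Step 1. The multiplier.} For $\xi\in H^\infty(\D,\C^n)$ and $M\in\R$, put
\[
T(\xi,M)=\re\partial\rho(f)\cdot\xi+M\rho(f)\in L^\infty(\T,\R).
\]
We have $\rho(f+t\xi)\le(1-2tM)\rho(f)+2tT+Ct^2$ on $\T$. If $\operatorname{ess\,sup}T<0$, then $f+t\xi$ is a disc in $D$ for small $t>0$, so $dV(j\xi)\le0$. Also $T(-E(f),M)\le-c<0$ for large $M$. Hence $T(\xi,M)\mapsto dV(j\xi)$ is a well-defined positive functional on a subspace containing an order unit. By Krein's theorem, it extends to a positive functional $\Lambda$ on $L^\infty$. Note that $\Lambda(\rho(f))=0$.

We claim that $\Lambda$ is absolutely continuous. Let $A_k\subset\T$ have measures $0<|A_k|\to0$. Let $w_k$ be the Herglotz integral of $|A_k|^{-1/2}1_{A_k}$, and put $h_k=(w_k/(1+w_k))^\delta$, where $0<\delta<1-\gamma$. Then $|h_k|\le1$, $|\arg h_k|\le\delta\pi/2$, $|h_k|\ge\frac12$ on $A_k$, and $h_k\to0$ locally uniformly. For fixed constants $c,M>0$,
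\[
\re(\nu(f)h_k)\ge c|h_k|+M\rho(f)\quad\text{on }\T .
\]
So $c\Lambda(|h_k|)\le dV(j(h_kE(f)))\to0$, and $\Lambda(1_{A_k})\to0$. This proves the claim.

Let $p\in L^1$, $p\ge0$, be the density of $\Lambda$. Testing with $\xi\in\zeta^2H^\infty$ shows that $\tilde f=\zeta p\,\partial\rho(f)\in H^1$. Then
\begin{equation}\label{dV}
dV(j\xi)=\re(\tilde f\cdot\xi)'(0)
\end{equation}
for every holomorphic germ $\xi$ at $0$. Since $dV\ne0$, we have $p>0$ almost everywhere. Hence $\rho(f)=0$ almost everywhere, and \eqref{factor} applies.

\textbf{Step 2. A variation with a pole.} Choose $\kappa>0$ and $\mu$ with $1+\gamma+\kappa<\mu<2$. We claim that near every $b\in\T\setminus\{a\}$,
\begin{equation}\label{decay}
|\rho(f(\zeta))|\le(1-|\zeta|)^\kappa .
\end{equation}
Suppose this fails along a sequence $\zeta_k\to b$. For large $k$, put $b_k=\zeta_k/|\zeta_k|$ and
\[
w=\frac{b_k-\zeta}{b_k+\zeta},\quad t=w(\zeta_k),\quad \varepsilon=t^\mu,\quad W=w-\frac{t^2}w,\quad h=\frac{\varepsilon}{\omega W-A\varepsilon},
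\]
where $A$ is a large constant independent of $k$. Here $\re w>0$ on $\D$, and $t>0$ is comparable to $1-|\zeta_k|$. We show that $g=f+hE(f)$ maps $\Omega=\{\zeta\in\D:|w-t|>t/2\}$ into $D$.

Fix $\gamma'$ with $\max(\gamma,\frac13)<\gamma'<1$. We bound $h$ on $\overline\Omega\cap\D$ in two regions.

Where $|\arg w|\le\gamma'\pi/2$, we have $1-|\zeta|\ge c\min(|w|,|w|^{-1})$ and $|W|\ge\frac13\max(|w|,t^2/|w|)$. By \eqref{omega}, $|\omega W|\ge ct^{1+\gamma}$. Hence
\begin{equation}\label{sector}
|h|\le Ct^{\mu-1-\gamma}=o(t^\kappa).
\end{equation}
Elsewhere, $|\arg W|\ge|\arg w|>\gamma'\pi/2$. So $\omega W$ makes an angle of at least $(\gamma'-\gamma)\pi/2$ with the positive real axis, and $|h|\le C/A$. For large $A$ and $k$, the map $g$ is therefore holomorphic on $\Omega$, and $\rho\circ g$ is defined, bounded and subharmonic.

On $\T$, the function $W$ is purely imaginary and $\overline{\nu(f)}\,\omega>0$. So $\re(\nu(f)h)=-A|h|^2\re\nu(f)$. For large $A$ we get, almost everywhere,
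\[
\rho(g)\le\bigl(C-2A\re\nu(f)\bigr)|h|^2\le0 .
\]
The circle $|w-t|=t/2$ lies in the first region, at bounded Poincar\'e distance from $\zeta_k$. On it $\rho(f)\le-ct^\kappa$ by \eqref{harnack}, so $\rho(g)<0$ by \eqref{sector}. The maximum principle gives $g(\Omega)\subset D$.

Let $m$ map $\D$ conformally onto $\{\zeta\in\D:|w|>2t\}\subset\Omega$, with $m(0)=0$ and $m'(0)>0$. The Joukowski map $w-4t^2/w$ gives $m'(0)=(1-4t^2)/(1+4t^2)=1+o(\varepsilon)$. Hence
\[
j(g\circ m)=jf+\varepsilon\,j\xi+o(\varepsilon),\qquad \xi=\frac{b+\zeta}{b-\zeta}\,\frac{E(f)}\omega .
\]
Since $g\circ m$ is a disc in $D$, we must have $dV(j\xi)\le0$. But \eqref{dV} and \eqref{factor} give
\[
dV(j\xi)=1+|a|^2-2\re(a\bar b)=|b-a|^2>0 .
\]
This contradiction proves \eqref{decay}.

\textbf{Step 3. The exceptional point.} By \eqref{decay} and \eqref{graham}, $|f'|\le C(1-|\zeta|)^{\kappa/2-1}$ near each point of $\T\setminus\{a\}$. So $f$ is locally H\"older up to this set. By Lemma~\ref{lem:reflect}, $f$ and $\tilde f$ are smooth there, and it remains to exclude $|a|=1$.

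Suppose $|a|=1$. The function $\phi=\tilde f\cdot f'$ is real on $\T\setminus\{a\}$, so it extends by reflection to the Riemann sphere minus $a$. By \eqref{noether}, near $a$ and on both sides of $\T$,
\[
|\phi|\le C|\zeta-a|^2\,\bigl|1-|\zeta|\bigr|^{-1-\gamma}.
\]
Apply the sub-mean value inequality to $|\phi|^{1/2}$ on the disc of radius $|\zeta-a|/2$ about $\zeta$. Since $(1+\gamma)/2<1$, we get $|\phi(\zeta)|\le C|\zeta-a|^{1-\gamma}$. By Liouville's theorem, $\phi\equiv0$. This is impossible, because $\phi=\frac p2\,\partial_r(\rho\circ f)>0$ almost everywhere on $\T$.
\end{proof}

\begin{proposition}\label{prop:compact}
The stationary pairs $(f,p)$ with $f(0)$ in a given compact set form a compact subset of $A^\alpha\times C^\alpha(\T)$. Every unit vector of $F_K$ is the jet of a stationary disc.
\end{proposition}

\begin{proof}
For a stationary disc, $\omega$ is smooth on $\overline\D$, so $|a|<1$ in \eqref{factor}. By \eqref{harnack}, $p\le C$. So $|\omega(0)|=\exp\int\log|p\,\nu(f)|\le C$. Now use \eqref{noether} with $\tilde f\cdot f'=1$. At $\zeta=0$ it gives $|\omega(0)|\ge c$, and at $\zeta=a$ it gives $1-|a|\ge c$. Hence $1/p\le C/|\omega|$, which is bounded in $L^q$ for $1<q<1/\gamma$. Lemma~\ref{lem:compact} gives compactness.

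Since $F_K$ is locally Lipschitz, it is differentiable on a dense set. The second assertion follows from Proposition~\ref{prop:stationary} by taking limits.
\end{proof}

\subsection{Local structure of the metric}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By homogeneity we may assume that $U$ is a cone. Let $\tau\in U$ be a unit vector. Every disc with jet $\tau$ is stationary by Proposition~\ref{prop:stationary}, and stable by Lemma~\ref{lem:stable}. These discs are isolated by Proposition~\ref{prop:family}, and they form a compact set. So there are finitely many of them, say $f_1,\dots,f_N$. Let $\hat F_1,\dots,\hat F_N$ be their local models.

By Proposition~\ref{prop:compact}, every unit vector near $\tau$ is the jet of a stationary disc close to some $f_l$. Therefore
\[
F_K=\min(\hat F_1,\dots,\hat F_N)\quad\text{near }\tau .
\]
Each $\hat F_l$ touches $F_K$ from above at $\tau$, so it is strongly pseudoconvex there. By Proposition~\ref{prop:family}, it is weakly K\"ahler--Finsler with $K=-4$ near $\tau$.

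Near $\tau$, the interiors of the closed sets $\{F_K=\hat F_l\}$ have dense union. Since $F_K$ is $C^2$, its $2$-jet at each point equals that of some $\hat F_l$. So $F_K$ has curvature $-4$. Its coefficients $\mathbb G$ are a continuous selection from finitely many smooth maps, and are therefore locally Lipschitz.

By Lemma~\ref{lem:heins}(i), all the $f_l$ solve \eqref{ode} on a real interval, with the same initial data. So they coincide. Thus $N=1$ and $F_K=\hat F_1$ near $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
We use standard properties of subanalytic sets \cite{BM}. In the definition of $\Phi$, replace $\rho$ by a real-analytic defining function near $\partial D$. This changes neither the stationary discs nor the proof that $\Phi$ is Fredholm, and it makes $\Phi$ real-analytic. By Lyapunov--Schmidt reduction, the space $\mathcal M$ of stationary discs is locally a finite-dimensional real-analytic set.

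The map $j:\mathcal M\to\widetilde D$ is analytic, and it is proper by Proposition~\ref{prop:compact}. So $\Sigma=j(\mathcal M)$ is closed and subanalytic. By \eqref{first}, $j$ has rank less than $4n$ on every stratum of $\mathcal M$. Hence $\dim\Sigma\le4n-1$. Proposition~\ref{prop:compact} also gives
\[
F_K(z;v)=\min\{t>0:(z,v/t)\in\Sigma\},
\]
so $F_K$ is subanalytic.

Let $\Sigma'\subset\Sigma$ be the set of points near which $\Sigma$ is not an analytic hypersurface. It is closed and subanalytic, of dimension at most $4n-2$. The set $\Sigma_1=\{F_K=1\}\subset\Sigma$ is a topological hypersurface. By invariance of domain, $\Sigma_1=\Sigma$ near each $\tau\in\Sigma_1\setminus\Sigma'$. This hypersurface is transverse to the fiber rays, because $F_K$ is Lipschitz. So $F_K$ is real-analytic near $\tau$.

An extremal disc $f$ with jet $\tau$ is then stationary. For $m\in\operatorname{Aut}\D$ near the identity, $j(f\circ m)$ lies in $\Sigma$ near $\tau$, hence in $\Sigma_1$. So $f$ is an isometry near $0$. The required exceptional set is the cone over $\Sigma_1\cap\Sigma'$.
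\end{proof}

\section{The converse to Lempert's theorem and rigidity}\label{sec:global}

\subsection{Proof of Theorem~\ref{thm:global}}
In both cases $F_K$ is $C^\infty$ and strongly pseudoconvex; in case (a) this follows from Theorem~\ref{thm:local}.

\textbf{Step 1. All extremal discs are stationary isometries.} Let $\mathcal R$ be the set of unit vectors whose extremal disc is unique and stationary. Such a disc is stable by Lemma~\ref{lem:stable}. By tautness and Proposition~\ref{prop:weak}, all extremal discs with nearby jets belong to its local family. So $\mathcal R$ is open, and $F_K=\hat F$ near each of its points. On $\mathcal R$, the metric is therefore weakly K\"ahler--Finsler with $K=-4$, and the discs depend smoothly on their jets.

It follows that $K+4$ vanishes to infinite order on $\overline{\mathcal R}$. Lemma~\ref{lem:heins}(ii) gives
\begin{equation}\label{criterion}
f\text{ stationary and }jf\in\overline{\mathcal R}\quad\Longrightarrow\quad jf\in\mathcal R .
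\end{equation}
Let $jf\in\mathcal R$. The set of $m\in\operatorname{Aut}\D$ with $j(f\circ m)\in\mathcal R$ is open, because $F_K=\hat F$. It is closed by \eqref{criterion}. So it is all of $\operatorname{Aut}\D$, and $f$ is an infinitesimal isometry on the whole disc.

In case (a), $\mathcal R$ contains every unit vector by Theorem~\ref{thm:local}. In case (b), we show that $\mathcal R$ is nonempty and closed.

We use Huang's localization theorem \cite{Hua}. It says that an extremal disc lies in a prescribed neighborhood of $b\in\partial D$, provided that $f(0)$ is close enough to $b$ and that the ratio of the complex normal part of $f'(0)$ to its complex tangential part is small enough. Such a disc is extremal for a smooth subdomain that agrees with $D$ near $b$ and is strongly convex in local coordinates. By \cite{Lem81} it is unique and stationary. So $\mathcal R\ne\emptyset$.

Next, every real geodesic of $F_K$ is minimizing. Indeed, suppose that a geodesic from $z$ minimizes up to a point $z'\neq z$. The Finsler gradient of $d_K(z,\cdot)$ is a continuous unit vector field off $z$. An integral curve starting at $z'$ prolongs the geodesic as a minimizing curve, so it coincides with the geodesic.

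By \eqref{EL} and M\"obius invariance, the radii of a disc $f$ with $jf\in\mathcal R$ are geodesics. Hence $d_K(f(0),f(\zeta))=\operatorname{artanh}|\zeta|$. By \eqref{graham}, $|\rho(f(\zeta))|\le C(1-|\zeta|)$. So $1/p\le C$, uniformly for $f(0)$ in a compact set. Lemma~\ref{lem:compact} and \eqref{criterion} show that $\mathcal R$ is closed. By connectedness, it contains every unit vector.

\textbf{Step 2. Convexity.} Let $f$ be extremal and $\eta\in\N$. Let $m\in\operatorname{Aut}\D$ and $a=m(0)$. Apply the stability of $f\circ m$ to $((\zeta-a)^2\eta)\circ m$, and change variables. This gives
\[
0\le\int|\zeta-a|^{-4}p\,\mathfrak q\bigl((\zeta-a)^2\eta\bigr)=Q\Bigl(\zeta\,\frac{\zeta-a}{1-\bar a\zeta}\,\eta\Bigr).
\]
Letting $a\to1$, we obtain
\begin{equation}\label{semi}
Q\ge0\quad\text{on }\zeta\N .
\end{equation}

Fix $z\in D$, and write $f_v$ for the extremal disc with jet $(z,v)$, where $v\in\partial I_z$. By \eqref{gradient}, $T_v\partial I_z=\R\,iv\oplus\ker\tilde f_v(0)$. For $e\in\ker\tilde f_v(0)$, let $\xi$ and $\tilde\xi$ be the derivatives of $f_v$ and $\tilde f_v$ in the direction $e$. Both are holomorphic, and $j\xi=(0,e)$.

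The function $\tilde f_v\cdot\xi/\zeta$ is purely imaginary on $\T$ and vanishes at $0$. So $\xi\in\zeta\N$, and \eqref{tildexi} gives
\begin{equation}\label{jacobi}
p\,\mathfrak q(\xi)=\re(\tilde\xi\cdot\xi/\zeta)\quad\text{on }\T .
\end{equation}
Differentiating \eqref{gradient}, we find for the fiber Hessian
\[
\nabla^2V(e,e)=\re\tilde\xi(0)\cdot e=Q(\xi)\ge0 .
\]
Homogeneity gives $\nabla^2V(iv,iv)=1$ and $\nabla^2V(iv,e)=0$. So $F_K(z;\cdot)$ is convex, and (1) is proved.

\textbf{Step 3. There are no conjugate points.} We claim that $\xi(r)\ne0$ when $e\ne0$ and $0<r<1$. Otherwise
\[
\eta=\frac{\zeta\,\xi}{(\zeta-r)(1-r\zeta)}
\]
is a nonzero element of $\zeta^2\N$, equal to $|\zeta-r|^{-2}\xi$ on $\T$. By \eqref{jacobi},
\[
\int|\zeta-r|^2p\,\mathfrak q(\eta)=\re\int\tilde\xi\cdot\eta/\zeta=0 .
\]
For $\zeta=e^{i\theta}$ we have $|\zeta-r|^2=(1-r)^2+r(1-\cos\theta)^2+r\sin^2\theta$. So the left side equals
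\[
(1-r)^2Q(\eta)+rQ\bigl((1-\cos\theta)\eta\bigr)+rQ\bigl((\sin\theta)\eta\bigr).
\]
The first term is positive by stability, and the others are nonnegative by \eqref{semi}. This contradiction proves the claim.

Define $\Psi:I_z\to D$ by $\Psi(\zeta v)=f_v(\zeta)$. By the claim, the vectors $\xi(r)$ fill $\ker\tilde f_v(r)$, which is complementary to $\C f_v'(r)$. So $\Psi$ is a smooth local diffeomorphism off $0$. Also $\Psi(rv)=z+rv+r^2R(r,v)$ with $R$ smooth, so $\Psi$ is $C^1$ with $d\Psi(0)=\mathrm{id}$.

The map $\Psi$ extends continuously to $\overline{I_z}$ and sends $\partial I_z$ to $\partial D$. It is therefore proper, and so a finite covering. Comparing Euler characteristics gives $1=\deg\Psi\cdot\chi(D)$. Hence $\Psi$ is a diffeomorphism.

\textbf{Step 4. The Green function and the distance.} Put $u=V(z;\Psi^{-1}(\cdot))$, so that $u(f_v(\zeta))=\log|\zeta|$. The differential $du$ annihilates the vectors $\xi(r)$. Hence
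\begin{equation}\label{du}
\partial u(f_v(\zeta))=\tilde f_v(\zeta)/(2\zeta).
\end{equation}
This is holomorphic in $\zeta$, so the discs are tangent to the kernel of the closed form $dd^cu$. By Cartan's formula, $dd^cu$ is invariant under the radial flow along the discs. Its rank is thus constant along each punctured disc.

As $t\to0^+$, $u(z+tw)-\log t\to V(z;w)$ smoothly near $|w|=1$. So the complex Hessian of $u$ has $n-1$ positive eigenvalues near $z$. It then has rank $n-1$ on all of $D\setminus\{z\}$, and it is semipositive by connectedness.

Thus $u$ is a negative plurisubharmonic function with a logarithmic pole at $z$. If $g_z$ is the pluricomplex Green function, then
\[
u\le g_z\le\log\tanh\ell_D(z,\cdot)\le u ,
\]
so equality holds throughout.

By \eqref{du} and \eqref{gradient}, the differential of $\ell_D(z,\cdot)$ at $f_v(r)$ is the fiber differential of $F_K$ at the unit vector $(1-r^2)f_v'(r)$. By convexity, it is bounded above by $F_K$. Integrating along curves gives $\ell_D\le d_K$, so $\ell_D=d_K$. In particular $d_K(z,f_v(r))=\operatorname{artanh}r$. By M\"obius invariance, every extremal disc is a complex geodesic. This proves (2) and (3). \qed

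\subsection{The rigidity statements}

\begin{proof}[Proof of Corollary~\ref{cor:balanced}]
By Barth's theorem \cite{Bar}, the domain equals its Kobayashi indicatrix $\{G(0;\cdot)<1\}$ at the origin. So it is smooth and strongly pseudoconvex, and it is starlike for $E(z)=z$. Apply Theorem~\ref{thm:global}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
K\"ahler--Finsler metrics are complex Berwald \cite{GZ,LQ}. So in both cases $\mathbb G$ is holomorphic in $v$ over the given open set. By Theorem~\ref{thm:local} and Lemma~\ref{lem:heins}, the extremal discs centered in that set satisfy \eqref{ode} near $0$. Applying $\partial_{\bar\zeta}$ at $0$ and using homogeneity gives
\[
\bar v^k\,\partial\mathbb G^i/\partial\bar z^k=2Gv^i .
\]
Hence $G_{\bar j\bar k}=0$, and $G$ is Hermitian. By Theorem~\ref{thm:local}, it is K\"ahler of holomorphic sectional curvature $-4$.

So there is a germ $\varphi$ of a holomorphic isometry from $(\mathbb B^n,0)$ into that open set. For $|w|=1$, the curve $\zeta\mapsto\varphi(\zeta w)$ solves \eqref{ode}. It is therefore the germ of an extremal disc of $D$. By Cauchy's estimates, the homogeneous Taylor terms of $\varphi$ are uniformly bounded on the unit sphere. So $\varphi$ extends to a holomorphic map $\mathbb B^n\to D$.

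The extremal discs depend continuously on $w$ in $A^\alpha$, so $\varphi$ is proper. A proper holomorphic map between smooth bounded strongly pseudoconvex domains in $\C^n$, $n\ge2$, is unbranched \cite{DF}. As in Step 3, its degree is one.
\end{proof}

\end{document}
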